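\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hh}{\mathfrak{H}}
\newcommand{\Aa}{\mathfrak{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tp}{{}^t}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pf}{Pf}

\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{\Large The Mumford Forms and the Bosonic String Measure in Terms of Theta Constants in Every Genus}
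\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Mumford form, which determines the Polyakov measure of the bosonic
string, has been known in terms of theta constants only for genus
$g\le4$. We find such an expression in every genus, and for all the
Mumford forms $\mu_{g,n}$ with $g\ge3$. The square of $\mu_{g,n}$ is an
explicit rational expression, made of determinants of size at most $g$,
in the first, third and fifth derivatives at the origin of one odd theta
function. The formula contains no points of the curve and determines
$\mu_{g,n}$ at every non-hyperelliptic curve. When $g$ and $n$ are even
its square root is extracted by a Pfaffian, and in all other cases the
square root is unavoidable. We also extend the Belavin-Knizhnik residue
formula from genus four to a neighbourhood of the general Jacobian of any
genus, and express the quadrics through a general canonical curve by the
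same theta derivatives.
\end{abstract}

\newpage
\section{Introduction}

We begin with the problem and our results. We then fix the notation and
quote the formula for the Mumford forms from which the proofs start.

Let $C$ be a marked compact Riemann surface of genus $g\ge2$, with
normalized differentials $\omega_1,\ldots,\omega_g$ and period matrix
$\tau$ in the Siegel upper half-space $\Hh_g$. For $n\ge2$ set
$$N_n:=(2n-1)(g-1)\ ,\qquad c_n:=6n^2-6n+1\ ,$$
and let $K_2:=(g-2)(g-3)/2$ be the codimension of the Jacobian locus.
Write $\lambda_n$ for the line bundle on $\M_g$ with fiber
$\det H^0(K_C^n)$. The Mumford form $\mu_{g,n}$ is the trivialization of
$\lambda_n\otimes\lambda_1^{-c_n}$ provided by \cite{Mumford}. Given
$\phi_1,\ldots,\phi_{N_n}\in H^0(K_C^n)$, define the number $R[\phi]$ by
\be\label{defR}
\phi_1\wedge\cdots\wedge\phi_{N_n}
=R[\phi]\;\mu_{g,n}\;(\omega_1\wedge\cdots\wedge\omega_g)^{c_n}\ .
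\ee
To know $\mu_{g,n}$ is to know $R[\phi]$ for one basis $\phi$. When the
$\phi_i$ are monomials in the $\omega_j$, the $R[\phi]$ are the components
of the vector-valued Teichm\"uller modular forms of Matone and Volpato
\cite{MV}.

For $n=2$, Rauch's formula lets us identify $\omega_i\omega_j$ with
$\dd\tau_{ij}$. Then $\mu_{g,2}(\omega_1\wedge\cdots\wedge\omega_g)^{13}$
becomes a holomorphic form $\Omega_g$ of top degree on Teichm\"uller
space. By the theorem of Belavin and Knizhnik \cite{BK}, the Polyakov
measure is a constant multiple of $|\Omega_g|^2/(\det\im\tau)^{13}$. Up to
constants,
\be\label{low}
\Omega_2=\frac{\bigwedge_{i\le j}\dd\tau_{ij}}{\chi_5^2}\ ,\qquad
\Omega_3=\frac{\bigwedge_{i\le j}\dd\tau_{ij}}{\chi_{18}^{1/2}}\ ,\qquad
\Omega_4=\Res\frac{\bigwedge_{i\le j}\dd Z_{ij}}{F_4(Z)}\ ,
\ee
where $\chi_5$ and $\chi_{18}$ are the products of the even Thetanullwerte
and $F_4$ is the Schottky-Igusa form. These formulae date from 1986-87
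\cite{BK,BKMP,Morozov}. Proofs for $g=3$ and $g=4$ are in \cite{Ichikawa}
and \cite{GM,MV}, respectively.

For $g\ge5$, all the expressions we know of require more than the period
matrix. Those of Beilinson and Manin \cite{BM}, Verlinde and Verlinde
\cite{VV}, Fay \cite{FayMAM}, and Matone and Volpato \cite{MVsing} use
points of $C$. Ichikawa's infinite product \cite{IchikawaProd} uses a
Schottky uniformization. The elimination of the points is singled out as a
hard question in \cite[Section 2]{MV}. Matone \cite{Matone} returned to it
and proposed that $\Omega_g$ should be a multiple residue on $\Hh_g$. He
wrote $\Omega_g$ by means of a Jacobian determinant, which however involves
singular points of the theta divisor and an undetermined matrix. He also
asked for the quadrics through the canonical curve in terms of theta
constants.

We eliminate the points for all $g$ and $n$. As in genus four, where the
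gradient of $F_4$ appears, we count derivatives among the theta constants.
Take an odd theta function with non-zero gradient at the origin, and two
general vectors $u,v$ annihilated by that gradient. In Section 2 we form
three scalars $m,h,\delta$ from the third derivatives, and a matrix $G$ of
size $g-2$ from the derivatives up to order five. In Section 3 we prove that
\be\label{intro}
\Omega_g=\pm\Bigl(\frac{m}{h^9\,\delta^2\det G}\Bigr)^{1/2}\,\Xi\ ,
\ee
where $\Xi$ is an explicit wedge product of $3g-3$ linear combinations of
the $\dd\tau_{ij}$. Every ingredient is rational in the theta derivatives.
The vectors $u,v$ are free parameters, like the indices $i,j$ in
$\partial F_4/\partial Z_{ij}$. Theorem \ref{main} gives the corresponding
formula for all $\mu_{g,n}$ and shows that it applies at every
non-hyperelliptic curve. Theorem \ref{pfaffian} removes the square root
whenever this is possible. In Section 4 we prove a multiple residue
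formula which has the three expressions \eqref{low} as its first cases, and
we find the quadrics. The results of Section 4 are local and concern the
general curve: we do not claim that the Jacobian locus is a complete
intersection of modular forms.

Two earlier ideas enter the proof. Computing the Mumford form at the zeros
of an odd spinor is the method of \cite{BM}, and our Proposition \ref{jets}
is a version of it. McCrory, Shifrin and Varley \cite{MSV} discovered that
the cubic term of an odd theta function of a general Jacobian is a Fermat
cubic modulo the linear term. The new step concerns the quintic term. We
show that it is essentially the square of the skew-symmetric matrix of
residues on which the Mumford form depends, and that this information can
be read off without diagonalizing the cubic.

We use the theta functions
$$\theta\left[^a_b\right](z,Z):=\sum_{k\in\ZZ^g}
e^{\pi i\,\tp(k+a)Z(k+a)+2\pi i\,\tp(k+a)(z+b)}\ ,$$
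and write $\theta$ for the one with $a=b=0$. Points of $C$ are lifted to
the universal covering, and a divisor of degree zero in the argument of a
theta function stands for its image under the Abel map $A$. A linear form
$x=\sum_kx_kz_k$ on $\CC^g$ is identified with the differential
$\sum_kx_k\omega_k$. Let $\Delta$ be the Riemann class, $E$ the prime form
and $\sigma$ Fay's nowhere vanishing $g/2$-differential \cite{Fay,FayMAM}.
The following result is due to \cite{VV,FayMAM}. We state it as in
\cite[Proposition 1.2 and Theorem 2.1]{MV}.

\begin{theorem}\label{fay}
For $\phi_1,\ldots,\phi_g\in H^0(K_C)$, the quantity
\be\label{kone}
\kappa_1[\phi]:=\frac{\det\phi_i(P_j)\;\sigma(P)\prod_jE(P,P_j)}
{\theta\bigl(\sum_jP_j-P-\Delta\bigr)\prod_j\sigma(P_j)\prod_{i<j}E(P_i,P_j)}
\ee
does not depend on the points $P,P_1,\ldots,P_g$. For $n\ge2$ and
$\phi_1,\ldots,\phi_{N_n}\in H^0(K_C^n)$, the quantity
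\be\label{kn}
\kappa_n[\phi]:=\frac{\det\phi_i(P_j)}
{\theta\bigl(\sum_jP_j-(2n-1)\Delta\bigr)\prod_j\sigma(P_j)^{2n-1}\prod_{i<j}E(P_i,P_j)}
\ee
does not depend on $P_1,\ldots,P_{N_n}$. For a suitable normalization of
$\mu_{g,n}$,
\be\label{ratio}
R[\phi]=\kappa_n[\phi]\big/\kappa_1[\omega]^{(2n-1)^2}\ .
\ee
\end{theorem}

\noindent We adopt this normalization. Our formulae are then exact up to
sign.

\section{The cubic and quintic terms of an odd theta function}

Set $d:=g-1$. Fix an odd characteristic $\nu$ and write
$$\vartheta(z):=\theta[\nu](z,Z)=\ell(z)+\vartheta_3(z)+\vartheta_5(z)+\cdots$$
for the expansion into homogeneous polynomials. We assume that $\nu$ is
non-singular, that is, $\ell\ne0$. Every Jacobian has such a characteristic
\cite[Chapter IIIb, \S1]{Tata}. Let $W:=\ker\ell$, choose $e\in\CC^g$ with
$\ell(e)=1$, and give $W$ the volume form
$[w_1,\ldots,w_d]:=\det(e,w_1,\ldots,w_d)$. Consider the odd function
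\be\label{deff}
f(w):=\frac{\vartheta(w)}{\partial_e\vartheta(w)}\ ,\qquad w\in W\ .
\ee
Its terms of degree three and five are the restrictions to $W$ of
$\vartheta_3$ and $\vartheta_5-\vartheta_3\,\partial_e\vartheta_3$. They
define symmetric multilinear forms on $W$,
\begin{align*}
S(w_1,w_2,w_3)&:=-\tfrac12\,\partial_{w_1}\partial_{w_2}\partial_{w_3}f(0)\ ,\\
Q(w_0,\ldots,w_4)&:=\tfrac12\,\partial_{w_0}\cdots\partial_{w_4}f(0)\ .
\end{align*}

\begin{definition}\label{data}
Let $u,v\in W$ and suppose that the bilinear form $H:=S(u,\cdot,\cdot)$ is
non-degenerate. Let $T$ be the endomorphism of $W$ such that
$H(Tw,w')=S(v,w,w')$. Set
$$m:=S(u,u,u)\ ,\qquad h:=\frac{\det H(w_i,w_j)}{[w_1,\ldots,w_d]^2}\ ,\qquad
\delta:=[u,Tu,\ldots,T^{d-1}u]\ ,$$
where $w_1,\ldots,w_d$ is any basis of $W$. The pair $(u,v)$ is admissible
if also $m\ne0$ and $\delta\ne0$. Let $\langle\,\cdot\,\rangle$ be the
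linear functional on $\CC[s_0,\ldots,s_4]$ given by
$$\langle s_0^{a_0}\cdots s_4^{a_4}\rangle:=Q(T^{a_0}u,\ldots,T^{a_4}u)\ .$$
For polynomials $\rho,\rho'$ in two variables set
\be\label{defG}
G(\rho,\rho'):=\frac16\Bigl\langle\rho(s_0,s_1)
\bigl(3\rho'(s_0,s_2)-\rho'(s_0,s_1)\bigr)\prod_{j=1}^4(s_j-s_0)\Bigr\rangle\ .
\ee
\end{definition}

\noindent These quantities make sense on $\Hh_g$, with no reference to a
curve. One may take
$$e=e^\circ/\ell(e^\circ)\ ,\qquad u=u^\circ-\ell(u^\circ)e\ ,\qquad
v=v^\circ-\ell(v^\circ)e\ ,$$
with constant vectors $e^\circ,u^\circ,v^\circ\in\CC^g$. They are then
rational functions of the coefficients of $\ell$, $\vartheta_3$ and
$\vartheta_5$.

From now on $Z=\tau$, unless stated otherwise. The differential
$\eta:=\sum_k\partial_k\vartheta(0)\,\omega_k$ has divisor $2D$, where $D$
has degree $d$ and $h^0(D)=1$. By Riemann's theorem, $\vartheta(D'-D)=0$
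for all effective divisors $D'$ of degree $d$ \cite{Fay}. The restriction
map $H^0(K_C)\to H^0(K_C|_D)$ has kernel $\CC\eta$, so it is surjective. At
a point of multiplicity $k$ in $D$ choose a coordinate $z$ such that
$$\eta=\zeta^2\,\dd z\ ,\qquad \zeta:=z^k\ .$$
Let $\Aa:=H^0(\mathcal O_D)$, which is the direct sum of the algebras
$\CC[z]/(\zeta)$. Write $\Res_D$ for the sum of the residues at the points
of $D$. The pairing $\Res_D(ww'\,\dd z/\zeta)$ on $\Aa$ is non-degenerate.
For reduced $D$ the next lemma amounts to the observation of \cite{MSV}.

\begin{lemma}\label{algebra}
There is an identification $W=\Aa$ under which a holomorphic differential
$\alpha$ acts on $W$ by $w\mapsto\Res_D(\alpha w/\zeta)$, and
\be\label{frob}
S(w_1,w_2,w_3)=\Res_D\frac{w_1w_2w_3\,\dd z}{\zeta}\ .
\ee
A general pair $(u,v)$ is admissible. For every admissible pair, $u$ is a
unit of $\Aa$ and $T$ is multiplication by $t:=v/u$, which generates $\Aa$.
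\end{lemma}

\noindent{\sl Proof.} Represent $w\in\Aa$ at each point of $D$ by a
polynomial of degree less than $k$. For small $w$ let $D_w$ be the divisor
with local equations $\zeta-w=0$. The argument principle and an integration
by parts give
$$\int_D^{D_w}\alpha=-\frac1{2\pi i}\oint\alpha\,\log\Bigl(1-\frac w\zeta\Bigr)
=\sum_{j\ge1}\frac1j\Res_D\frac{\alpha\,w^j}{\zeta^j}\ ,$$
where the contour consists of small circles around the points of $D$. Since
$H^0(K_C)/\CC\eta\cong H^0(K_C|_D)$, the term $j=1$ identifies $\Aa$ with
$W$. For $\alpha=\eta$ the terms $j=1,2$ vanish. Hence the part of degree
three in $\vartheta(D_w-D)=0$ reads
$\frac13\Res_D(w^3\dd z/\zeta)+\vartheta_3(w)=0$, which is \eqref{frob}.

It follows that $H$ is non-degenerate exactly when $u$ is a unit, that $T$
is then multiplication by $t$, and that $\delta\ne0$ exactly when $t$
generates $\Aa$. A generator is obtained by adding distinct constants to
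the coordinates $z$ at the distinct points of $D$. Since also $S\ne0$, each
condition for admissibility defines a non-empty Zariski open set.
\hfill$\square$

\vskip 6pt

In the rest of this section $D=p_1+\cdots+p_d$ is reduced. Put
$\eta_0:=\eta$. For $1\le i\le d$ choose a holomorphic differential
$\eta_i$ with value $\dd z$ at $p_i$ and value zero at the other $p_j$. We
use $z_i:=\int_{p_i}\eta_i$ as coordinate at $p_i$. Define $B_{ii}:=0$ and,
for $i\ne j$, define $B_{ij}$ by
\be\label{defB}
\eta_i=\bigl(B_{ij}z_j+O(z_j^2)\bigr)\dd z_j\qquad\hbox{at }p_j\ .
\ee
The residue theorem, applied to $\eta_i\eta_j/\eta$ and to $\eta_i^2/\eta$,
gives
\be\label{skew}
B_{ij}=-B_{ji}\ ,\qquad \eta=\bigl(z_i^2+O(z_i^4)\bigr)\dd z_i\quad\hbox{at }p_i\ .
\ee
Let $x_0=\ell,x_1,\ldots,x_d$ be the linear forms on $\CC^g$ corresponding
to $\eta_0,\ldots,\eta_d$. Let $X$ be their determinant and
$e_0,\ldots,e_d$ the dual basis. Then $e_1,\ldots,e_d$ is a basis of $W$
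with $[e_1,\ldots,e_d]=1/X$, and $S(w,w,w)=\sum_{i=1}^dx_i(w)^3$.

\begin{lemma}\label{generic}
On a general curve, every odd characteristic is non-singular, has reduced
divisor $D$, and satisfies $B_{ij}\ne0$ for all $i\ne j$.
\end{lemma}

\noindent{\sl Proof.} The moduli stack of smooth odd spin curves is smooth,
irreducible and finite over $\M_g$ \cite{Cornalba}. Let $\U$ be the Zariski
open part where $h^0(D)=1$ and $D$ is reduced. It is not empty, since it
contains the hyperelliptic curves with $D$ a sum of $d$ distinct
Weierstrass points. Moving the branch points of such a curve along loops
realizes any permutation of the $p_i$. So the covering of $\U$ on which the
$p_i$ are ordered is connected. If one $B_{ij}$, $i\ne j$, vanished
identically there, all would. Every $\eta_i\eta_j$ with $i\ne j$ would then
be divisible by $\eta$, and the image of $\Sym^2H^0(K_C)$ in $H^0(K_C^2)$
would have dimension at most $2g-1$. For $g\ge3$ this contradicts Noether's
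theorem \cite{ACGH}. For $g=2$ there is no pair $i\ne j$. \hfill$\square$

\begin{proposition}\label{quintic}
Set $y_i:=\sum_jB_{ij}x_j^2$. There are constants $\gamma_{ij}$ such that
\be\label{expansion}
f=-\frac13\sum_{i=1}^dx_i^3+\frac14\sum_{i=1}^dx_i\,y_i^2
+\sum_{i,j=1}^d\gamma_{ij}\,x_i^2x_j^3+O(|x|^7)\ .
\ee
\end{proposition}

\noindent{\sl Proof.} Near the origin, $\vartheta=0$ is the graph
$x_0=\varphi(x_1,\ldots,x_d)$ of an odd function. By Riemann's theorem it
is parametrized by moving each $p_i$ to the point with coordinate $z_i$.
By \eqref{defB} and \eqref{skew}, for some constants $a_i$ and $a_{ij}$,
\begin{align*}
x_0&=\sum_i\bigl(\tfrac13z_i^3+a_iz_i^5\bigr)+O(|z|^6)\ ,\\
x_i&=z_i+\sum_j\bigl(\tfrac12B_{ij}z_j^2+a_{ij}z_j^3\bigr)+O(|z|^4)\ .
\end{align*}
The inverse of the second system is
$$z_i=x_i-\tfrac12y_i+\tfrac12\sum_jB_{ij}x_jy_j-\sum_ja_{ij}x_j^3+O(|x|^4)\ .$$
Substitute this into $x_0$. The cubic term is
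$\varphi_3=\frac13\sum x_i^3$. Modulo the span of the monomials
$x_i^2x_j^3$, with $i=j$ allowed, the quintic term is
$$\varphi_5\equiv\frac14\sum_ix_iy_i^2+\frac12\sum_{i,j}x_i^2B_{ij}x_jy_j
=-\frac14\sum_ix_iy_i^2\ ,$$
because $\sum_ix_i^2B_{ij}=-y_j$.

Now $\vartheta=\epsilon\cdot(x_0-\varphi)$, where $\epsilon$ is an even
function with $\epsilon(0)=1$. On $W$, therefore,
$$f=\frac{-\varphi}{1-\partial_e\varphi-\varphi\,\partial_e\log\epsilon}
=-\varphi_3-\varphi_5-\varphi_3\,\partial_e\varphi_3+O(|x|^7)\ .$$
The product $\varphi_3\,\partial_e\varphi_3$ lies in the span of the
$x_i^2x_j^3$. \hfill$\square$

\vskip 6pt

Let $(u,v)$ be admissible, and write $u=\sum u_ie_i$ and $Te_i=t_ie_i$. The
$u_i$ are non-zero, the $t_i$ are distinct, and $H$ is diagonal with
entries $u_i$. To a polynomial $\rho(s_0,s_1)$ attach the vector
$b(\rho)=\sum_ib_i(\rho)e_i$, where
\be\label{defb}
b_i(\rho):=\sum_jB_{ij}\,u_j^2\,(t_j-t_i)^2\rho(t_i,t_j)\ .
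\ee

\begin{proposition}\label{gram}
For all $\rho,\rho'$ we have $G(\rho,\rho')=H(b(\rho),b(\rho'))$ and
$b(s_0\rho)=Tb(\rho)$. If $\rho$ is symmetric, then $H(u,b(\rho))=0$.
\end{proposition}

\noindent{\sl Proof.} The second assertion is clear, and the third follows
from $B_{ij}=-B_{ji}$. For the first, differentiate the quintic term of
\eqref{expansion} with respect to $x_i$ and set $x_i=0$. Only $y_i^2/4$
survives. Thus, if $x_i$ vanishes on $w_1,\ldots,w_4\in W$,
$$Q(e_i,w_1,w_2,w_3,w_4)=y_{12}\,y_{34}+y_{13}\,y_{24}+y_{14}\,y_{23}\ ,$$
where $y_{ab}:=\sum_jB_{ij}\,x_j(w_a)\,x_j(w_b)$. This applies to
$w_a=(T-t_i)\rho_a(t_i,T)u$, for any four polynomials $\rho_a$, and then
$y_{ab}=b_i(\rho_a\rho_b)$. Put $\Pi:=\prod_{j=1}^4(s_j-s_0)$ and expand
the first argument of $Q$ in the basis $e_i$. We obtain
\begin{align*}
\langle\Pi\,\rho(s_0,s_1)\rho'(s_0,s_2)\rangle
&=\sum_iu_i\bigl(b_i(\rho\rho')b_i(1)+2b_i(\rho)b_i(\rho')\bigr)\ ,\\
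\langle\Pi\,\rho(s_0,s_1)\rho'(s_0,s_1)\rangle
&=3\sum_iu_i\,b_i(\rho\rho')b_i(1)\ .
\end{align*}
So \eqref{defG} equals $\sum_iu_ib_i(\rho)b_i(\rho')$. \hfill$\square$

\section{The Mumford forms from theta constants}

We first specialize Theorem \ref{fay} to the points of $D$. In the
coordinates $z_i$ all the prime forms cancel.

\begin{proposition}\label{jets}
Let $D$ be reduced and $n\ge2$. Let the last $g$ of
$\phi_1,\ldots,\phi_{N_n}\in H^0(K_C^n)$ be
$\eta^{n-1}\omega_1,\ldots,\eta^{n-1}\omega_g$. For each of the other
$N_n-g$, list the Taylor coefficients in $z_i$ of orders less than $2n-2$
at $p_2,\ldots,p_d$, and of orders less than $2n-3$ at $p_1$. If $J$ is the
determinant of the resulting square matrix, then
\be\label{RJ}
R[\phi]=\pm X^{4n(n-1)}J\ .
\ee
\end{proposition}

\noindent{\sl Proof.} Set $r:=2n-1$. We have $D-\Delta=\tau a+b$, where
$a,b\in\frac12\ZZ^g$ represent $\nu$. Since $r$ is odd,
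$$\theta\bigl(z+r(\tau a+b)\bigr)=\pm\vartheta(z)\,
e^{-r^2(\pi i\,\tp a\tau a+2\pi i\,\tp ab)-2\pi i\,r\,\tp az}\ ,$$
and the same holds with $1$ in place of $r$. In \eqref{kone} and \eqref{kn}
replace $\theta$, $\Delta$ and $\sigma$ by $\vartheta$, $D$ and
$\sigma e^{-2\pi i\,\tp aA}$. This multiplies $\kappa_1$ by $\pm\Lambda$
and $\kappa_n$ by $\pm\Lambda^{r^2}$, where
$$\Lambda:=e^{-\pi i\,\tp a\tau a-2\pi i\,\tp ab+2\pi i\,\tp aA(D)}\ .$$
So \eqref{ratio} changes at most by a sign, and we work with the modified
quantities. Multiplying $\sigma$ by a constant does not change
\eqref{ratio} either, since $rN_n=r^2d$.

Let $\psi^2=\eta$, so that $\vartheta(P'-P)=E(P,P')\psi(P)\psi(P')$.
Differentials are evaluated at $p_i$ in the coordinate $z_i$, and we write
$E_{ij}:=E(p_i,p_j)$ and $\E:=\prod_{i<j}E_{ij}$. Apply \eqref{kone} to the
basis $\eta_0,\ldots,\eta_d$, with $(P_1,\ldots,P_g)=(P',p_1,\ldots,p_d)$.
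The determinant is $\eta(P')$, and we get
$$X\kappa_1[\omega]=\pm\frac{\psi(P')}{\sigma(P')\prod_iE(P',p_i)}\cdot
\frac{\sigma(P)\prod_iE(P,p_i)}{\psi(P)}\cdot\frac1{\E\prod_i\sigma(p_i)}\ .$$
As this is independent of $P$, we may rescale $\sigma$ so that
$\psi=\sigma\prod_iE(\cdot,p_i)$. Since $\psi$ has derivative $\pm1$ at
$p_i$, it follows that
\be\label{sigmap}
\sigma(p_i)=\pm\prod_{j\ne i}E_{ij}^{-1}\ ,\qquad \kappa_1[\omega]=\pm\E/X\ .
\ee

In \eqref{kn} let $k_i$ of the points tend to $p_i$, where $k_1=r-2$ and
$k_i=r-1$ for $i\ge2$. This leaves $g$ general points $P_1,\ldots,P_g$. The
prime forms within each cluster turn values into Taylor coefficients. The
last $g$ differentials vanish on $(r-1)D$, so the determinant divided by
these prime forms tends to
$\pm J\det\omega_k(P_j)\prod_j\psi(P_j)^{r-1}$. The theta factor tends to
$\vartheta(\sum_jP_j-p_1-D)\ne0$. Using $\psi=\sigma\prod_iE(\cdot,p_i)$,
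and then \eqref{kone} with $P=p_1$, we find
$$\kappa_n[\phi]=\pm\frac{J\,\kappa_1[\omega]}
{\sigma(p_1)\prod_i\sigma(p_i)^{rk_i}\prod_{i<j}E_{ij}^{k_ik_j}}\ .$$
Insert \eqref{sigmap}. For $i<j$ the factor $\kappa_1[\omega]/\sigma(p_1)$
contains $E_{ij}$ to the power $2$ if $i=1$ and to the power $1$ otherwise.
In both cases this power is $(r-k_i)(r-k_j)$. The total exponent of
$E_{ij}$ is therefore
$$(r-k_i)(r-k_j)+r(k_i+k_j)-k_ik_j=r^2\ .$$
Hence $\kappa_n[\phi]=\pm J\E^{r^2}/X$, and \eqref{ratio} equals
$\pm X^{r^2-1}J$. \hfill$\square$

\vskip 6pt

We now allow $D$ to be non-reduced, and build $n$-differentials from the
theta derivatives alone. For $a\ge0$ define
\be\label{defalpha}
\alpha_a:=-\frac12\sum_{k=1}^g
\bigl(\partial_u\,\partial_{T^au}\,\partial_{z_k}\vartheta\bigr)(0)\;\omega_k\ .
\ee
For a pair $I=(a,b)$ of positive integers define
$$q_I:=\alpha_0\alpha_{a+b}-\alpha_a\alpha_b\ ,\qquad
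\rho_I:=\frac{(s_0^a-s_1^a)(s_0^b-s_1^b)}{(s_0-s_1)^2}\ .$$
Given pairs $I_1,\ldots,I_d$, put $\rho_r:=\rho_{I_r}$ for $r<d$ and
$\rho_d:=s_0\,\rho_{I_d}$. With the notation of \eqref{defG}, set
$$G:=\bigl(G(\rho_r,\rho_{r'})\bigr)_{1\le r,r'\le d-1}\ ,\qquad
\widehat G:=\bigl(G(\rho_r,\rho_{r'})\bigr)_{1\le r,r'\le d}\ .$$
Finally, let $\phi$ be the following list of $N_n$ elements of
$H^0(K_C^n)$:
\be\label{list}
\begin{array}{ll}
\eta^{n-k}\alpha_0^{k-1}\alpha_a\ ,&2\le k\le n\ ,\quad 0\le a\le d-1\ ,\\[3pt]
\eta^{n-k}\alpha_0^{k-2}q_{I_r}\ ,&2\le k\le n\ ,\quad 1\le r\le d-1\ ,\\[3pt]
\eta^{n-k}\alpha_0^{k-3}\alpha_1q_{I_d}\ ,\quad&3\le k\le n\ ,\\[3pt]
\eta^{n-1}\omega_j\ ,&1\le j\le g\ .
\end{array}
\ee
For $n=2$ neither $I_d$ nor $\widehat G$ is needed. For $g=2$ the matrix
$G$ is empty and $\det G=1$.

\begin{theorem}\label{main}
Let $g\ge3$ and $n\ge2$, or $g=n=2$. For every marked curve $C$, every
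non-singular odd characteristic, every admissible pair $(u,v)$ and all
$I_1,\ldots,I_d$,
\be\label{mainformula}
R[\phi]^2=\frac{\bigl(h^{4n+1}\delta^2\bigr)^{n-1}\,\det G\;(\det\widehat G)^{n-2}}{m}\ .
\ee
If $C$ is non-hyperelliptic, or $g=2$, the pairs can be chosen, with entries
at most $g-2$, so that this number is non-zero. Then
\be\label{mainmu}
\mu_{g,n}=\pm\Biggl(\frac{m}{(h^{4n+1}\delta^2)^{n-1}\det G\,(\det\widehat G)^{n-2}}\Biggr)^{1/2}
\frac{\phi_1\wedge\cdots\wedge\phi_{N_n}}{(\omega_1\wedge\cdots\wedge\omega_g)^{c_n}}\ .
\ee
For general $C$, $u$ and $v$ one may take $I_r=(1,r)$ for $r=1,\ldots,g-2$.
\end{theorem}

\noindent{\sl Proof.} The vectors $e,u,v$ extend holomorphically to nearby
marked curves, and both sides of \eqref{mainformula} are then holomorphic.
By Lemma \ref{generic} it is enough to prove \eqref{mainformula} for reduced
$D$. Put $U:=\prod_iu_i$, $V:=\prod_{i<j}(t_j-t_i)$ and
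$b^r:=b(\rho_r)$. Then
\be\label{hdm}
h=X^2U\ ,\qquad \delta=UV/X\ ,\qquad m=\sum_iu_i^3\ .
\ee
On $W$ the form $\alpha_a$ equals $S(u,T^au,\cdot)$. So, modulo $\eta$,
$$\alpha_a\equiv\sum_iu_i^2t_i^a\,\eta_i\ ,\qquad
q_I\equiv\sum_{i<j}u_i^2u_j^2(t_i-t_j)^2\rho_I(t_i,t_j)\,\eta_i\eta_j\ .$$
Hence $\alpha_a$ has value $u_i^2t_i^a$ at $p_i$. By \eqref{defB},
\eqref{skew} and \eqref{defb}, $q_I$ vanishes at $p_i$ with first Taylor
coefficient $-u_i^2b_i(\rho_I)$.

Order the list \eqref{list} by these vanishing orders along $D$. The matrix
of Proposition \ref{jets} becomes block triangular, with two diagonal
blocks for each $k=2,\ldots,n$. Determinants of vectors below are taken in
the basis $e_1,\ldots,e_d$.

The block of order $2(n-k)$ is $(u_i^{2k}t_i^a)$. The square of its
determinant is $U^{4k}V^2$.

For $k\ge3$ the block of order $2(n-k)+1$ is $(-u_i^{2k-2}b^r_i)$, with
$1\le i,r\le d$. Here we used $b^d=Tb(\rho_{I_d})$. By Proposition
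\ref{gram}, $\det\widehat G=U\det(b^1,\ldots,b^d)^2$. So the square of the
determinant of this block is $U^{4k-5}\det\widehat G$.

For $k=2$ the block of order $2n-3$ is $(-u_i^2b^r_i)$, with $i\ge2$ and
$r\le d-1$. Call its determinant $J'$. Consider the $d\times d$ matrix
with rows $(u_i^3,u_i^2b_i^1,\ldots,u_i^2b_i^{d-1})$. Since $H(u,b^r)=0$
for $r<d$, its rows add up to $(m,0,\ldots,0)$. Therefore
$$mJ'=\pm U^2\det(u,b^1,\ldots,b^{d-1})\ .$$
The Gram determinant of the same vectors is
$U\det(u,b^1,\ldots,b^{d-1})^2=m\det G$. So $J'^2=U^3\det G/m$.

Since $\sum_{k=2}^n(8k-5)=(4n+3)(n-1)$, Proposition \ref{jets} gives
$$R[\phi]^2=\bigl(X^{8n}U^{4n+3}V^2\bigr)^{n-1}\det G\,(\det\widehat G)^{n-2}/m\ .$$
By \eqref{hdm}, $X^{8n}U^{4n+3}V^2=h^{4n+1}\delta^2$. This proves
\eqref{mainformula}.

Next let $C$ be non-hyperelliptic or of genus two, with $D$ arbitrary. We
must choose the pairs so that $\phi$ is a basis. By Lemma \ref{algebra},
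$\alpha_a|_D=u^2t^a\,\dd z$. So $\alpha_0$ has no zero on $D$, the
differentials $\eta,\alpha_0,\ldots,\alpha_{d-1}$ form a basis of
$H^0(K_C)$, and every $q_I$ vanishes on $D$. The $\eta\omega_j$ and the
$\alpha_0\alpha_a$, $a<d$, form a basis of
$\eta H^0(K_C)+\alpha_0H^0(K_C)$, which thus has codimension $d-1$ in
$H^0(K_C^2)$. Modulo this subspace $q_{(a,b)}\equiv-\alpha_a\alpha_b$. By
Noether's theorem we can choose $I_1,\ldots,I_{d-1}$, with entries at most
$d-1$, so that the $q_{I_r}$ complete the basis. This settles $n=2$.

For $n\ge3$ write $q_{I_r}|_{2D}=\zeta\gamma_r\,\dd z^2$, with
$\gamma_r\in\Aa$ and $r<d$. The $\gamma_r$ are linearly independent,
because a quadratic differential vanishing on $2D$ lies in
$\eta H^0(K_C)$. The residue theorem for $q_{I_r}/\eta$ gives
$\Res_D(\gamma_r\,\dd z/\zeta)=0$. So the $\gamma_r$ span the orthogonal
complement of $1$ in $\Aa$. As $d\ge2$, the generator $t$ is not a scalar,
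and some $t\gamma_r$ lies outside this complement. Take $I_d:=I_r$. For
each $k\ge3$ the $2d$ elements of \eqref{list} with that value of $k$,
divided by $\eta^{n-k}$, now restrict to a basis of $H^0(K_C^k|_{2D})$.
Hence $\phi$ is linearly independent, and \eqref{mainmu} follows from
\eqref{defR}.

Finally let $C$ be general and $I_r=(1,r)$ for $r<d$. Then
$$u_i^2b_i^r=\sum_jw_{ij}(t_j^r-t_i^r)\ ,\qquad
w_{ij}:=B_{ij}u_i^2u_j^2(t_j-t_i)=w_{ji}\ .$$
So $b^1,\ldots,b^{d-1}$ are independent if the Laplacian of the complete
graph with weights $w_{ij}$ has rank $d-1$. By the matrix-tree theorem its
cofactors equal the sum of $\prod w_{ij}$ over spanning trees. Fix distinct
$t_i$ and regard this sum as a polynomial in $u_1$. Only the star centered
at $1$ contributes in degree $2(d-1)$, and its contribution is non-zero by
Lemma \ref{generic}. For general $u$ the $b^r$ thus form a basis of the
$H$-orthogonal complement of $u$. Since $m\ne0$, we get $\det G\ne0$. The
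list for $n=2$ is then a basis, and $I_d$ is chosen as above.
\hfill$\square$

\vskip 6pt

For $n=2$, replace $\omega_i\omega_j$ by $\dd\tau_{ij}$ in each factor of
$$\Xi:=\bigwedge_{j=1}^g\eta\,\omega_j\ \wedge\
\bigwedge_{a=0}^{g-2}\alpha_0\alpha_a\ \wedge\
\bigwedge_{r=1}^{g-2}q_{I_r}\ .$$
Then \eqref{mainmu} becomes \eqref{intro}. Up to the constant in the
Belavin-Knizhnik theorem, the Polyakov measure in genus $g$ is therefore
\be\label{polyakov}
\Bigl|\frac{m}{h^9\,\delta^2\det G}\Bigr|\;\frac{|\Xi|^2}{(\det\im\tau)^{13}}\ .
\ee
No square root occurs here. The next result decides when it can also be
removed from $\mu_{g,n}$. For $k\ge1$ let
$G_k:=\bigl(G(s_0^k\rho_r,\rho_{r'})\bigr)_{1\le r,r'\le d-1}$.

\begin{theorem}\label{pfaffian}
Let $g\ge3$ and let the list \eqref{list} be a basis. If $g$ and $n$ are
even, then
\be\label{pf}
R[\phi]=\pm h^4\,m^{(g-2)/2}\bigl(h^{4n+5}\delta^2\det\widehat G\bigr)^{(n-2)/2}\Pf M\ ,
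\ee
where
$$M:=\sum_{j=1}^{(g-2)/2}\bigl(G_{2j}G^{-1}G_{2j-1}-G_{2j-1}G^{-1}G_{2j}\bigr)\ .$$
If $g$ or $n$ is odd, $R[\phi]$ is not a single-valued function of
$\tau,e,u,v$.
\end{theorem}

\noindent{\sl Proof.} Let $g$ and $n$ be even. By continuity we may assume
$D$ reduced. By Proposition \ref{gram} the entries of $G_k$ are
$H(T^kb^r,b^{r'})$, and $T$ is self-adjoint for $H$. Let $Y_k$ be the
column vector with entries $H(T^ku,b^r)$, $r<d$. The space $W$ is the
orthogonal sum of $\CC u$ and the span of $b^1,\ldots,b^{d-1}$. Computing
$H(T^kb^r,T^lb^{r'})$ in this decomposition gives
$$G_{k+l}=m^{-1}\,Y_k\,\tp Y_l+G_kG^{-1}G_l\ .$$
Hence $mM=\sum_j(Y_{2j-1}\tp Y_{2j}-Y_{2j}\tp Y_{2j-1})$. So $M$ is
skew-symmetric and $m^{(g-2)/2}\Pf M=\det Y$, where
$Y:=(Y_1,\ldots,Y_{d-1})$. Pairing the two bases $u,Tu,\ldots,T^{d-1}u$ and
$u,b^1,\ldots,b^{d-1}$ with the second one gives
$$m\det Y=h\,\delta\,[u,b^1,\ldots,b^{d-1}]\ ,\qquad
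m\det G=h\,[u,b^1,\ldots,b^{d-1}]^2\ .$$
Thus $h^9\delta^2\det G/m=h^8(\det Y)^2$. Since
$(4n+1)(n-1)=9+(4n+5)(n-2)$, formula \eqref{pf} follows from
\eqref{mainformula}.

For the last assertion, reverse all the cycles of the symplectic basis.
This keeps $\tau$ fixed and changes the sign of every $\omega_j$. By
\eqref{defR} it multiplies $R[\phi]$ by
$(-1)^{nN_n+gc_n}=(-1)^{n(g-1)+g}$, which is $-1$ unless $g$ and $n$ are
both even. \hfill$\square$

\begin{remark}
The formulae can be rewritten with the second order theta constants
$\theta\left[^a_0\right](0,2\tau)$, $a\in\{0,\frac12\}^g$. Indeed, by the
addition formula and the heat equation, the coefficients up to degree six
of
$$\vartheta^2=\ell^2+2\ell\vartheta_3+(\vartheta_3^2+2\ell\vartheta_5)+\cdots$$
are quadratic in these constants and their $\tau$-derivatives of order at
most three. They determine rationally all products of two coefficients of
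$\ell,\vartheta_3,\vartheta_5$. The square of \eqref{mainmu} is invariant
under $\vartheta\mapsto-\vartheta$, so it is rational in such products.
\end{remark}

\section{The residue formula and the quadrics through the canonical curve}

In this section $D$ is reduced and
$$\beta:=B_{12}B_{13}\cdots B_{1d}\ne0\ ,$$
with $\beta=1$ for $g=2$. By Lemma \ref{generic} this holds on a general
curve. Apply Proposition \ref{jets} with $n=2$ to the differentials
$\eta_i^2$ ($i\ge1$), $\eta_1\eta_j$ ($j\ge2$) and $\eta\omega_k$. Here
$J=\pm\beta$. Passing from the $\eta\omega_k$ to the $\eta_0\eta_a$
contributes one more factor $X$, so
\be\label{star}
\bigwedge_{a=0}^d\eta_0\eta_a\wedge\bigwedge_{i=1}^d\eta_i^2\wedge
\bigwedge_{j=2}^d\eta_1\eta_j=\pm X^9\beta\;\Omega_g\ .
\ee
In particular the period map is an immersion at $C$. The period matrices of
nearby marked curves form a submanifold $\J\subset\Hh_g$ of codimension
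$K_2$ through $\tau$. Its conormal space at $\tau$ is the space of quadrics
containing the canonical curve.

The tangent space to the ${\rm GL}_d$-orbit of $\sum x_i^3$ has the $d^2$
monomials $x_i^2x_j$ as a basis, and the square-free cubic monomials span a
complement. By the inverse function theorem, for $Z\in\Hh_g$ near $\tau$
there are unique linear coordinates $x_1,\ldots,x_d$ on $W=W(Z)$, close to
those at $\tau$, in which
\be\label{hesse}
\vartheta_3|_W=-\frac13\sum_ix_i^3+\sum_{i<j<k}\Psi_{ijk}(Z)\,x_ix_jx_k\ .
\ee
For $g=4$ this is the Hesse form of a plane cubic. The $\Psi_{ijk}$ are
holomorphic near $\tau$ and vanish on $\J$ by Lemma \ref{algebra}. With
$e_i$ the basis of $W(Z)$ dual to these coordinates, we extend $X$ and
$\beta$ holomorphically to a neighbourhood of $\tau$ by
$$X=\frac1{[e_1,\ldots,e_d]}\ ,\qquad
B_{1j}^2=\frac16\,\partial_{e_1}\partial_{e_j}^4f(0)\ .$$
The second equality holds on $\J$ by \eqref{expansion}. Thus $\Psi_{ijk}$,
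$X$ and $\beta$ are algebraic functions of the theta derivatives.

Regard $x_0,\ldots,x_d$ at $\tau$ as row vectors, and set
$\xi_{ab}:=x_a\,\dd Z\,\tp x_b$. For $0\le a\le b\le d$ these form a basis
of the cotangent space of $\Hh_g$ at $\tau$. The restriction of $\xi_{ab}$
to $\J$ is $\eta_a\eta_b$, and
\be\label{volume}
\bigwedge_{a\le b}\xi_{ab}=\pm X^{g+1}\bigwedge_{k\le l}\dd Z_{kl}\ .
\ee

\begin{lemma}\label{differential}
At $\tau$, modulo the span of the $\xi_{0a}$ and the $\xi_{aa}$,
$$\pi i\;\dd\Psi_{jkl}\equiv B_{jk}B_{jl}\,\xi_{kl}+B_{kj}B_{kl}\,\xi_{jl}
+B_{lj}B_{lk}\,\xi_{jk}\ .$$
\end{lemma}

\noindent{\sl Proof.} For $1\le a<b\le d$, the coefficient of $\xi_{ab}$ in
$\dd\Psi_{jkl}$ is the derivative of $\Psi_{jkl}$ in the direction
$e_a\tp e_b+e_b\tp e_a$. Denote this derivative by a dot. By the heat
equation,
$$\dot\vartheta=\frac1{2\pi i}\,\partial_{e_a}\partial_{e_b}\vartheta\ .$$
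The linear term of $\dot\vartheta$ vanishes on $W$, because
$\vartheta_3|_W$ is diagonal and $a\ne b$. So $W$ is stationary to first
order, and the derivative of the left side of \eqref{hesse} is
$(2\pi i)^{-1}\partial_{e_a}\partial_{e_b}\vartheta_5|_W$. On the right
side, the motion of the coordinates produces no square-free monomial.
Therefore
$$2\pi i\;\dot\Psi_{jkl}=
\partial_{e_a}\partial_{e_b}\partial_{e_j}\partial_{e_k}\partial_{e_l}\vartheta_5\ .$$
No index occurs here more than twice, so we may discard the monomials of
$\vartheta_5|_W$ divisible by a cube. These include all monomials of
$\vartheta_3\,\partial_e\vartheta_3|_W$. By \eqref{expansion}, what remains
is $\frac12\sum_j\sum_{k<l}B_{jk}B_{jl}\,x_jx_k^2x_l^2$. The fifth
derivative above is thus zero unless $\{a,b\}\subset\{j,k,l\}$. It equals
$2B_{jk}B_{jl}$ for $\{a,b\}=\{k,l\}$, and similarly in the other two
cases. \hfill$\square$

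\vskip 6pt

Recall the definition of the multiple residue along $\J$, for local
equations $\Psi_1,\ldots,\Psi_{K_2}$ with independent differentials. The
residue of
$\Upsilon\wedge\dd\Psi_1\wedge\cdots\wedge\dd\Psi_{K_2}/(\Psi_1\cdots\Psi_{K_2})$
is $\Upsilon|_\J$.

\begin{theorem}\label{residue}
For every $g\ge2$, the $K_2$ functions $\Psi_{1jk}$, $2\le j<k\le g-1$, have
independent differentials and define $\J$ near $\tau$. Moreover,
\be\label{resformula}
\Omega_g=\pm\frac1{(\pi i)^{K_2}}\Res
\frac{X^{g-8}\,\beta^{\,g-4}\,\bigwedge_{k\le l}\dd Z_{kl}}
{\prod_{2\le j<k\le g-1}\Psi_{1jk}(Z)}\ .
\ee
\end{theorem}

\noindent{\sl Proof.} Let $\Upsilon$ be the wedge product of the
$\xi_{0a}$ ($a\ge0$), $\xi_{aa}$ ($a\ge1$) and $\xi_{1j}$ ($j\ge2$). Modulo
these covectors, Lemma \ref{differential} gives
$\pi i\,\dd\Psi_{1jk}\equiv B_{1j}B_{1k}\,\xi_{jk}$. Each $j$ belongs to
$g-3$ of the pairs. So, by \eqref{volume},
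$$\Upsilon\wedge\bigwedge_{j<k}\dd\Psi_{1jk}
=\pm(\pi i)^{-K_2}\beta^{\,g-3}X^{g+1}\bigwedge_{k\le l}\dd Z_{kl}\ne0\ .$$
The common zero set of the $\Psi_{1jk}$ is then a manifold of dimension
$3g-3$ containing $\J$, hence equal to it near $\tau$. By \eqref{star},
$\Upsilon|_\J=\pm X^9\beta\,\Omega_g$. This gives \eqref{resformula} at
$\tau$, and the same argument applies at the nearby points of $\J$.
\hfill$\square$

\vskip 6pt

Number the entries $Z_{kl}$, $k\le l$, by a single index. In the notation
of \cite{MV}, Theorem \ref{residue} gives all the components of the
vector-valued form attached to $\mu_{g,2}$, with one overall sign:
\be\label{components}
[i_1,\ldots,i_{K_2}|\tau]=\pm(\pi i)^{K_2}X^{8-g}\beta^{\,4-g}
\det\Bigl(\frac{\partial\Psi_{1jk}}{\partial Z_{i_r}}(\tau)\Bigr)_{(j,k),\,r}\ .
\ee
This is a Jacobian determinant of the kind considered in \cite{Matone},
with all its factors now explicit.

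\begin{remark}
For $g=2$, \eqref{resformula} is
$\pm X^{-6}\bigwedge\dd\tau_{ij}$. Comparison with \eqref{low} shows that
the third derivative of $\vartheta$ along
$(-\partial_2\vartheta(0),\partial_1\vartheta(0))$ is a constant multiple
of $\chi_5$, which is Grant's derivative formula \cite{Grant}. For $g=3$
the same comparison shows that $X^5B_{12}$ is a constant multiple of
$\chi_{18}^{1/2}$. For $g=4$ the factor $\beta$ drops out and the
denominator is $X^4\Psi_{123}$. Up to a constant and to higher order terms
in $\Psi_{123}$, this is the Aronhold invariant of degree four of
$\vartheta_3|_W$, which by \cite{MSV} is a constant multiple of $F_4$. We
recover the genus four formula of \cite{MV}.
\end{remark}

The quadrics can be written without the normal form \eqref{hesse}. Choose
an admissible pair $(u,v)$ depending holomorphically on $Z$ near $\tau$,
for instance as described after Definition \ref{data}, and set
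$$\Phi_{abc}(Z):=S(T^au,T^bu,T^cu)-S(u,u,T^{a+b+c}u)\ ,\qquad 0\le a,b,c\le g-2\ .$$
With that choice the $\Phi_{abc}$ are rational in the coefficients of
$\ell$ and $\vartheta_3$. By the heat equation their first derivatives are
rational in the coefficients of $\ell$, $\vartheta_3$ and $\vartheta_5$.

\begin{theorem}\label{quadrics}
Let $g\ge4$, $D$ reduced and $\beta\ne0$. The relations
\be\label{quadricformula}
\sum_{k\le l}\frac{\partial\Phi_{abc}}{\partial Z_{kl}}(\tau)\;\omega_k\omega_l=0
\ee
hold, and they span the space of quadrics containing the canonical curve.
\end{theorem}

\noindent{\sl Proof.} By Lemma \ref{algebra} the $\Phi_{abc}$ vanish on
$\J$. Their differentials are therefore conormal to $\J$, which is
\eqref{quadricformula}. It remains to show that a tangent vector
annihilated by all the $\dd\Phi_{abc}$ is tangent to $\J$.

Near $\tau$ the operator $T$ has distinct eigenvalues. Let $L_1,\ldots,L_d$
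be the corresponding Lagrange interpolation polynomials, of degree $d-1$.
The vectors $u^{(j)}:=L_j(T)u$ form a holomorphic frame of $W(Z)$. Modulo
the ideal generated by the $\Phi_{abc}$,
$$S(u^{(j)},u^{(k)},u^{(l)})\equiv S\bigl(u,u,L_j(T)L_k(T)L_l(T)u\bigr)\ ,$$
and the right side is zero unless $j=k=l$. So along our tangent vector the
cubic remains diagonal in this frame to first order. Rescaling the frame
puts it in the form \eqref{hesse} with all $\Psi_{jkl}=0$ to first order.
By uniqueness of that form, the vector is annihilated by all the
$\dd\Psi_{jkl}$. By Theorem \ref{residue} it is tangent to $\J$.
\hfill$\square$

\begin{remark}
Other ways to recover the canonical curve from its periods are known. In
genus four see \cite{Kempf,MV,HPS}. In any genus the KP equation gives
quartics in terms of theta constants, while the usual construction of the
quadrics requires finding singular points of the theta divisor, see
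\cite{ACE}. Equations of a different kind having the Jacobian locus as a
component are given in \cite{FGSM}. Formula \eqref{quadricformula} is the
counterpart, for all $g$, of the statement in \cite{MV} that the quadric of
a genus four curve is the gradient of $F_4$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Mumford}
D.~Mumford, Stability of projective varieties, {\it Enseign.\ Math.} {\bf 23}
(1977), 39-110.

\bibitem{MV}
M.~Matone and R.~Volpato, Vector-valued modular forms from the Mumford
forms, Schottky-Igusa form, product of Thetanullwerte and the amazing Klein
formula, {\it Proc.\ Amer.\ Math.\ Soc.} {\bf 141} (2013), 2575-2587,
[arXiv:1102.0006].

\bibitem{BK}
A.~A.~Belavin and V.~G.~Knizhnik, Algebraic geometry and the geometry of
quantum strings, {\it Phys.\ Lett.} B {\bf 168} (1986), 201-206; Complex
geometry and the theory of quantum strings, {\it Sov.\ Phys.\ JETP}
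{\bf 64} (1986), 214-228.

\bibitem{BKMP}
A.~A.~Belavin, V.~Knizhnik, A.~Morozov and A.~Perelomov, Two and three loop
amplitudes in the bosonic string theory, {\it Phys.\ Lett.} B {\bf 177}
(1986), 324-328.

\bibitem{Morozov}
A.~Morozov, Explicit formulae for one, two, three and four loop string
amplitudes, {\it Phys.\ Lett.} B {\bf 184} (1987), 171-176.

\bibitem{Ichikawa}
T.~Ichikawa, On Teichm\"uller modular forms, {\it Math.\ Ann.} {\bf 299}
(1994), 731-740.

\bibitem{GM}
J.~M.~Guilarte and J.~Mu\~noz Porras, Four-loop vacuum amplitudes for the
bosonic string, {\it Proc.\ Roy.\ Soc.\ London} Ser.\ A {\bf 451} (1995),
319-329.

\bibitem{BM}
A.~A.~Beilinson and Y.~I.~Manin, The Mumford form and the Polyakov measure
in string theory, {\it Commun.\ Math.\ Phys.} {\bf 107} (1986), 359-376.

\bibitem{VV}
E.~P.~Verlinde and H.~L.~Verlinde, Chiral bosonization, determinants and
the string partition function, {\it Nucl.\ Phys.} B {\bf 288} (1987),
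357-396.

\bibitem{FayMAM}
J.~Fay, Kernel functions, analytic torsion and moduli spaces, {\it Mem.\
Amer.\ Math.\ Soc.} {\bf 96} (1992).

\bibitem{MVsing}
M.~Matone and R.~Volpato, The singular locus of the theta divisor and
quadrics through a canonical curve, arXiv:0710.2124.

\bibitem{IchikawaProd}
T.~Ichikawa, An explicit formula of the normalized Mumford form,
arXiv:1812.08331.

\bibitem{Matone}
M.~Matone, Extending the Belavin-Knizhnik ``wonderful formula'' by the
characterization of the Jacobian, {\it JHEP} {\bf 1210} (2012), 175,
[arXiv:1208.5994].

\bibitem{MSV}
C.~McCrory, T.~Shifrin and R.~Varley, Siegel modular forms generated by
invariants of cubic hypersurfaces, {\it J.\ Algebraic Geom.} {\bf 4} (1995),
[arXiv:alg-geom/9403005].

\bibitem{Fay}
J.~Fay, {\it Theta Functions on Riemann Surfaces}, Lecture Notes in Math.
{\bf 352}, Springer, 1973.

\bibitem{Tata}
D.~Mumford, {\it Tata Lectures on Theta II}, Birkh\"auser, 1984.

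\bibitem{Cornalba}
M.~Cornalba, Moduli of curves and theta-characteristics, in {\it Lectures
on Riemann Surfaces} (Trieste, 1987), World Scientific, 1989, 560-589.

\bibitem{ACGH}
E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris, {\it Geometry of
Algebraic Curves I}, Springer, 1985.

\bibitem{Grant}
D.~Grant, A generalization of Jacobi's derivative formula to dimension two,
{\it J.\ Reine Angew.\ Math.} {\bf 392} (1988), 125-136.

\bibitem{Kempf}
G.~R.~Kempf, The equations defining a curve of genus 4, {\it Proc.\ Amer.\
Math.\ Soc.} {\bf 97} (1986), 219-225.

\bibitem{HPS}
J.~Hanselman, A.~Pieper and S.~Schiavone, Equations of genus 4 curves from
their theta constants, arXiv:2402.03160.

\bibitem{ACE}
D.~Agostini, T.~\"O.~\c{C}elik and D.~Eken, Numerical reconstruction of
curves from their Jacobians, arXiv:2103.03138.

\bibitem{FGSM}
H.~M.~Farkas, S.~Grushevsky and R.~Salvati Manni, An explicit solution to
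the weak Schottky problem, {\it Algebr.\ Geom.} {\bf 8} (2021), 358-373.

\end{thebibliography}

\end{document}
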